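\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{crl}[theorem]{Corollary}
\newtheorem{cnj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \CC {{\mathbb C}}
\def \ZZ {{\mathbb Z}}
\def \Sc {{\mathbb S}}
\def \a {{\mathfrak a}}
\def \g {{\mathfrak g}}
\def \gl {{\mathfrak{gl}}}
\def \m {{\mathfrak m}}
\def \n {{\mathfrak n}}
\def \p {{\mathfrak p}}
\def \uu {{\mathfrak u}}
\def \D {{\mathcal D}}
\def \E {{\mathcal E}}
\def \K {{\mathcal K}}
\def \LL {{\mathcal L}}
\def \PP {{\mathcal P}}
\def \oo {{\mathcal O}}
\def \U {{\mathbf U}}
\def \ve {\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
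\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Hb}{\Hom^\bullet}

\begin{document}

\title[Higher Level Weyl Modules over the Plane]{Higher Level Weyl Modules over the Plane\\ and Commuting Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feigin, Kirillov and Loktev conjectured that the higher level Weyl modules over
$\gl_r\otimes\CC[x,y]$ are degenerations of Demazure modules attached to Schubert
varieties in Grassmannians. We prove this at all levels for the highest weights
$n\omega_1$, and for every rectangular weight we reduce it to level one. We obtain
the dimensions and bigraded characters of these modules, a flat degeneration of
the Schubert varieties, and a higher level version of Haiman's $(n+1)^{n-1}$
theorem. The proof realizes the modules as spaces of covariants on a variety of
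commuting nilpotent matrices.
\end{abstract}

\maketitle

\section*{Introduction}

A Demazure module $W$ of level one is dual to the space of sections of a line
bundle on a Schubert variety, and the $k$-th power of this bundle gives the
Demazure module of level $k$. The latter can be recovered from $W$ alone, as the
submodule $W^{[k]}\subset W^{\otimes k}$ generated by the $k$-th power of the
cyclic vector. So $W$ determines the variety, which is the projective spectrum of
the algebra $W^{[*]}=\bigoplus_k (W^{[k]})^*$. For currents in one variable with
values in a simply-laced Lie algebra, this applies to the Weyl modules of
\cite{CP}, since they are affine Demazure modules (\cite{CL}, \cite{FoL}).

For currents in two variables we still have the Weyl modules $W^2(\xi)$ of
\cite{FL2}, but no Schubert varieties are given in advance. Feigin, Kirillov and
Loktev \cite{FKL} proposed to take $W^2(\xi)^{[k]}$ and $\Proj W^2(\xi)^{[*]}$
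as the double affine Demazure modules and Schubert varieties. Their main
conjecture describes these objects for $\gl_r$. In \cite{FL3} the algebra
$\CC[x,y]$ is deformed to an algebra of differential operators, and over the
deformed current algebra there is a module $V_\xi$ coming from an ordinary
Schubert variety in a Grassmannian. The conjecture says that $W^2(\xi)^{[k]}$ is
the adjoint graded module of $V_\xi^{[k]}$.

The basic case is $\xi=n\omega_1$, which for $\mathfrak{sl}_2$ includes all
dominant weights. Here the level one statement is proved in \cite{FL2},
\cite{FL3} by means of Haiman's theorem \cite{H} on diagonal coinvariants. For
$k\ge 2$ the deformation bounds $W^2(\xi)^{[k]}$ only from above. As far as we
know, the opposite inequality has been open even for $\mathfrak{sl}_2$.

We prove it for all $r$, $n$ and $k$. In particular,
\begin{equation}\label{dimf}
\dim W^2(n\omega_1)^{[k]}=\prod_{j=1}^n
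\frac{(jr+k-j)!\,(kr+jr-1)!\,(j-1)!}{(jr-1)!\,(kr+jr-j)!\,(k+j-1)!},
\end{equation}
and $\Proj W^2(n\omega_1)^{[*]}$ is a flat degeneration of a Schubert variety.
More generally, we prove that $\gr (V_\xi^{[k]})\cong(\gr V_\xi)^{[k]}$ for every
rectangular weight $\xi=n\omega_p$. For such weights the conjecture at all levels
is therefore equivalent to its level one case. We do not treat that case for
$p>1$, and we say nothing about non-rectangular weights.

One consequence can be stated without Lie algebras. Split $kn$ pairs of
variables $(x_i,y_i)$ into $k$ groups of size $n$, and take the ideal generated by
the diagonal invariants without constant term of the separate groups. Then the
intersection of these ideals over all splittings has codimension
\begin{equation}\label{coinv}
(kn)!\,\prod_{j=1}^n \frac{j^{\,k-j}\,(j+k)^{j}}{(j+1)(j+2)\cdots(j+k)}.
\end{equation}
For $k=1$ this is Haiman's number $(n+1)^{n-1}$.

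We realize the level $k$ module as a space of covariants on a variety $C_{n,k}$
of pairs of commuting nilpotent matrices of size $kn$. Three things have to be
shown: this space has the right dimension, it is cyclic, and it embeds into
products of level one modules. The first follows from a vanishing theorem, the
second from a comparison of the levels $k$ and $k+1$, and the third from the
Cohen--Macaulay property of $C_{n,k}$.

Our main tools have the following origins. The standard and costandard objects
below are versions of the exotic sheaves of Bezrukavnikov \cite{Be} and of their
parabolic analogs (\cite{AR}, \cite{ACR}). The translation functors are those of
\cite{AR}, and the functors $T_i$ generate the braid group action of \cite{BR}.
We prove the few properties that we use. The vanishing theorem lifts to the
derived category the method of Blasiak, Haiman, Morse, Pun and Seelinger
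(\cite{BHMPS1}, \cite{BHMPS2}), who expand the corresponding Euler
characteristics by a Cauchy identity for Hall--Littlewood polynomials. Other
Cauchy identities are lifted to filtrations in \cite{FMO} and \cite{FKM}. For
$k=1$ our Koszul complex is the unframed form of one used by Negu\c{t} \cite{N}.
Related vanishing and Cohen--Macaulay theorems for other commuting schemes are
proved in \cite{G}, \cite{Pr} and \cite{SY}; we do not use them.

In Section~1 we state the main theorem and recall some formalism of exceptional
collections. In Section~2 we study equivariant sheaves on the nilradical of a
parabolic subalgebra and prove a Pieri rule, a Cauchy formula and their
compatibility with a change of level. In Section~3 we apply this to commuting
matrices. In Section~4 we return to Weyl modules, prove the main theorem and
derive its consequences.

\section{Generalities}

We work over $\CC$. Maps between cyclic modules are required to send the cyclic
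vector to the cyclic vector.

\subsection{Weyl modules and their deformation}

Let $A=\CC[x,y]$, $\m=(x,y)$ and $\a=\gl_r\otimes A$. Let $V$ be the vector
representation of $\gl_r$, with basis $v_1,\dots,v_r$. We write weights as
partitions, so that $n\omega_p=(n^p)$. The {\em Weyl module} $W^2(\xi)$ is the
largest finite-dimensional $\a$-module generated by a vector $w$ with
$(g\otimes a)w=\xi(g)a(0,0)w$ for all upper triangular $g$ and all $a\in A$.

Let $\hat A$ be the algebra with generators $\hat x,\hat y$ and relation
$\hat y\hat x-\hat x\hat y=\hat x$, and let $\hat\a=\gl_r\otimes\hat A$. We let
$\hat x$ and $\hat y$ act on $\CC[t,t^{-1}]/\CC[t]$ as $t$ and $t\partial_t$. The
$\hat\a$-module $V_\xi$ is generated by
$$v_\xi=\bigwedge_{i=1}^r\bigwedge_{j=1}^{\xi_i}v_i\otimes t^{-j}\ \in\
\bigwedge\nolimits^{|\xi|}\bigl(V\otimes\CC[t,t^{-1}]/\CC[t]\bigr).$$
The degree in $\hat y$ filters the enveloping algebra $\U(\hat\a)$, and hence
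every cyclic $\hat\a$-module $W$. The adjoint graded space $\gr W$ is a cyclic
$\a$-module. Two facts are known.
\begin{enumerate}
\item[(A)] The module $\gr V_\xi$ is a quotient of $W^2(\xi)$, and the two
coincide for $\xi=n\omega_1$ (\cite{FL3}).
\item[(B)] The module $(\gr W)^{[k]}$ is a quotient of $\gr(W^{[k]})$
(\cite[Proposition~1.9]{FKL}).
\end{enumerate}

\begin{cnj}\label{cnj_fkl}\cite[Conjecture~3.2]{FKL}
We have $W^2(\xi)^{[k]}\cong\gr(V_\xi^{[k]})$.
\end{cnj}

\begin{theorem}\label{thm_main}
Let $\xi=n\omega_p$ with $1\le p\le r$. Then for every $k\ge1$ the surjection
$\gr(V_\xi^{[k]})\to(\gr V_\xi)^{[k]}$ is an isomorphism. In particular,
Conjecture~\ref{cnj_fkl} holds for $\xi=n\omega_1$ and all $r$, $n$, $k$.
\end{theorem}

The second sentence follows from the first by (A). For $n=1$ the module
$V_\xi^{[k]}$ is irreducible over $\gl_r$ and the theorem is clear, so in
Sections~3 and~4 we assume $n\ge2$.

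\subsection{Directed categories}\label{ss_dir}

Let $\D$ be a triangulated category in which the spaces
$\Hb(F,F')=\bigoplus_i\Hom(F,F'[i])$ are finite-dimensional. Suppose that $\D$ is
generated by objects $E_\lambda$, and that for some total order $\prec$
\begin{equation}\label{dir}
\Hb(E_\lambda,E_\lambda)=\CC,\qquad \Hb(E_\mu,E_\lambda)=0\quad\mbox{for}\ \mu\succ\lambda.
\end{equation}
Let $<$ be a second total order, such that each element has finitely many
smaller ones. Let $\D_{<\lambda}$ be generated by the $E_\mu$ with $\mu<\lambda$.
Being generated by a finite exceptional collection, this subcategory is
admissible. So we have morphisms
$$\Delta_\lambda\to E_\lambda\to\nabla_\lambda$$
with cones in $\D_{<\lambda}$, such that $\Hb(F,\nabla_\lambda)=0$ and
$\Hb(\Delta_\lambda,F)=0$ for all $F\in\D_{<\lambda}$.

We call two objects {\em congruent} modulo a subcategory if they become isomorphic
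in the quotient. Then $\nabla_\lambda$ is the only object of the right orthogonal
of $\D_{<\lambda}$ that is congruent to $E_\lambda$ modulo $\D_{<\lambda}$.
Similarly $\Delta_\lambda$ is the only such object of the left orthogonal.

\begin{prp}\label{prp_dir}
{\rm (i)} The cone of $E_\lambda\to\nabla_\lambda$ lies in the subcategory
generated by the $E_\mu$ with $\mu<\lambda$ and $\mu\prec\lambda$.

{\rm (ii)} The space $\Hb(\Delta_\lambda,\nabla_\mu)$ is $\CC$ (in degree zero) for
$\lambda=\mu$, and is zero otherwise.

{\rm (iii)} Every object $F$ is an iterated extension of the objects
$\Hb(\Delta_\lambda,F)\otimes\nabla_\lambda$, and also of the objects
$\Hb(F,\nabla_\lambda)^*\otimes\Delta_\lambda$.
\end{prp}

\begin{proof}
Project $E_\lambda$ to the right orthogonal of the objects listed in (i). The
result is built from $E_\nu$ with $\nu\preceq\lambda$, so it also receives no
morphisms from $E_\mu$ with $\mu\succ\lambda$. Hence it is $\nabla_\lambda$.

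For $\lambda\ne\mu$ statement (ii) holds by construction. For $\lambda=\mu$ we have
$\Hb(\Delta_\lambda,\nabla_\lambda)=\Hb(E_\lambda,\nabla_\lambda)$, which is $\CC$
by (i) and \eqref{dir}. So both families are full exceptional collections, and
(ii) computes the multiplicities in (iii).
\end{proof}

We say that $F$ is {\em $\nabla$-filtered} if it is an iterated extension of
objects $\nabla_\lambda$ without shifts. By the proposition this holds if and only
if every $\Hb(\Delta_\lambda,F)$ is concentrated in degree zero. We define
{\em $\Delta$-filtered} objects in the same way. If $F$ is $\Delta$-filtered and
$F'$ is $\nabla$-filtered, then $\Hb(F,F')$ is concentrated in degree zero.

\section{Sheaves on the nilradical}

\subsection{Standard and costandard objects}

Split $U=\CC^N$ into consecutive coordinate blocks $Q_1,\dots,Q_n$, and put
$U_s=Q_1\oplus\dots\oplus Q_s$. Let $P\subset G=GL(U)$ be the stabilizer of this
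flag, let $L=\prod GL(Q_s)$, and let
$$\n=\{X\in\End U\mid XU_s\subset U_{s-1}\ \mbox{for all}\ s\},\qquad
\n^*=\bigoplus_{s<s'}Q_s^*\otimes Q_{s'}.$$
By $\D_P$ denote the bounded derived category of $P$-equivariant coherent sheaves
on $\n$. We identify a $P$-module $E$ with the sheaf $E\otimes\oo_\n$. The dual of
an object $F$ is denoted by $F^*$. The category splits according to the weight of
the scalar matrices, which we call the {\em degree}. We compare only weights of the
same degree.

Call $\lambda\in\ZZ^N$ {\em regular} if it strictly increases inside each block.
Let $\rho\in\ZZ^N$ be equal to $(0,1,2,\dots)$ on each block. For a regular
$\lambda$ put
$$E_\lambda=\Sc_{\lambda^1}Q_1\otimes\dots\otimes\Sc_{\lambda^n}Q_n,$$
where the highest weight $\lambda^s$ is the $s$-th block of $\lambda-\rho$ read
backwards. These are all the irreducible $L$-modules, and they generate $\D_P$. For
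any $F$ the space $\Hb(E_\mu,F)$ is the cohomology of the Chevalley complex
\begin{equation}\label{chev}
\Hom_L\bigl(E_\mu,\ \Gamma(\n,F)\otimes\textstyle\bigwedge\n^*\bigr).
\end{equation}

Let $\prec$ be the lexicographic order on $\ZZ^N$, and let us check \eqref{dir}.
Take $F=E_\lambda$. The complex \eqref{chev} is finite-dimensional, since a central
cocharacter of $L$ acts on $\n^*$ with positive weights. If it is non-zero, then
$\Sc_{\mu^1}Q_1$ occurs in $\Sc_{\lambda^1}Q_1\otimes(Q_1^*)^{\otimes j}$ for some
$j$. So the first block of $\mu$ is entrywise at most that of $\lambda$. If the two
blocks are equal, then $j=0$ and we repeat the argument with the second block. This
gives \eqref{dir}.

Let $\lambda^+$ be the weakly increasing rearrangement of $\lambda$. Write
$\mu\ll\lambda$ if $\mu^+\succ\lambda^+$. Equivalently, the smallest integer having
different multiplicities in $\mu$ and $\lambda$ is more frequent in $\lambda$. Define
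$$\mu<\lambda\quad\mbox{if}\quad \mu\ll\lambda,\quad\mbox{or}\quad
\mu^+=\lambda^+\ \mbox{and}\ \mu\succ\lambda.$$
Then $\mu<\lambda$ implies $\min\mu\ge\min\lambda$, so Section~\ref{ss_dir} applies
in each degree.

For $\nu\in\ZZ^N$ let $\D_{\ll\nu}$ be generated by the $E_\mu$ with $\mu\ll\nu$.
Proposition~\ref{prp_dir}(i) gives the following description.
\begin{equation}\label{recog}
\begin{array}{c}
\mbox{$\nabla_\lambda$ is the only object of the right orthogonal of $\D_{\ll\lambda}$}\\
\mbox{that is congruent to $E_\lambda$ modulo $\D_{\ll\lambda}$.}
\end{array}
\end{equation}

When all blocks have size one, $P$ is the Borel subgroup $B$ and every weight is
regular. In this case we write $\n_B$, $\LL_\nu$ and $\nabla^B_\nu$ for $\n$, $E_\nu$
and $\nabla_\nu$. We have
\begin{equation}\label{dom}
\nabla^B_\nu=\LL_\nu\quad\mbox{if}\ \nu=\nu^+.
\end{equation}
Indeed, $\mu\prec\nu$ then implies $\mu^+\preceq\mu\prec\nu^+$, so $\mu<\nu$ is
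impossible and Proposition~\ref{prp_dir}(i) applies.

\subsection{Pieri rule}

Let $\iota:\n\to\n_B$ be the inclusion, $\uu=\n_B/\n$ and $c=\dim\uu$. Define
$\Pi:\D_B\to\D_P$ and $\Pi':\D_P\to\D_B$ by
$$\Pi F=R\Ind_B^P(\iota^*F\otimes\LL_{-\rho}),\qquad
\Pi'F=\iota_*(F\otimes\LL_\rho\otimes\det\uu)[-c].$$
Here and below all functors are derived. The canonical bundle of $P/B$ is
$\det\uu$. So duality for $\iota$ and for $P/B$ shows that $\Pi'$ is left adjoint
to $\Pi$, and $\Pi'[2c]$ is right adjoint to $\Pi$. Both functors commute with
tensoring by $G$-modules.

\begin{prp}\label{prp_tr}
The functors $\Pi$ and $\Pi'$ preserve the subcategories $\D_{\ll\nu}$ and their
right orthogonals. We have $\Pi\nabla^B_\nu\cong\nabla_\nu$ if $\nu$ is regular,
and $\Pi\nabla^B_\nu=0$ if $\nu$ has two equal entries in one block.
\end{prp}

\begin{proof}
By Bott's theorem $\Pi\LL_\nu=0$ if $\nu$ has two equal entries in one block.
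Otherwise $\Pi\LL_\nu$ is a shift of $E_\lambda$, where $\lambda$ is obtained by
sorting the blocks of $\nu$, and there is no shift if $\nu=\lambda$. So $\Pi$
preserves $\D_{\ll\nu}$.

By the Koszul resolution, $\Pi'E_\lambda$ is a complex with the term
\begin{equation}\label{kos}
E_\lambda\otimes\LL_\rho\otimes\textstyle\bigwedge^j\uu\quad\mbox{in degree}\ j.
\end{equation}
Let $W_L$ be the Weyl group of $L$. The weights of $E_\lambda$ lie in the convex
hull of $W_L(\lambda-\rho)$, and those of $\LL_\rho\otimes\bigwedge\uu$ lie in the
convex hull of $W_L\rho$. So every weight $\mu$ of \eqref{kos} lies in the convex
hull of $W_L\lambda$, whence $\mu^+\succeq\lambda^+$. Thus $\Pi'$ preserves
$\D_{\ll\nu}$.

The orthogonals are preserved by the two adjunctions. The last statement follows
from \eqref{recog} and the formula for $\Pi\LL_\nu$.
\end{proof}

Take for a moment the parabolic subgroup with a single non-trivial block
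$\{i,i+1\}$, and let $T_i$ be the cone of the counit $\Pi'\Pi\to{\rm id}$. These
functors are given by kernels, so $T_i$ is an exact functor on $\D_B$. It commutes
with tensoring by $G$-modules. Let $s_i$ be the transposition $(i,i+1)$, and let
$e_1,\dots,e_N$ be the standard basis of $\ZZ^N$.

\begin{prp}\label{prp_br}
If $\nu_i\le\nu_{i+1}$ then $T_i\nabla^B_\nu\cong\nabla^B_{s_i\nu}$. If
$\nu_{i+1}=\nu_i+1$ then also $T_i\LL_\nu\cong\LL_{s_i\nu}$.
\end{prp}

\begin{proof}
Put $m=\nu_{i+1}-\nu_i$. If $m=0$ then $\Pi\nabla_\nu^B=0$ and we are done.

Let $m>0$. The complex \eqref{kos} for $\Pi'\Pi\LL_\nu=\Pi'E_\nu$ has two terms.
They are filtered by the bundles $\LL_{\nu+j(e_i-e_{i+1})}$, with $0\le j\le m-1$ in
degree zero and $1\le j\le m$ in degree one. The counit is the projection of the
first term onto its quotient $\LL_\nu$. The weights with $0<j<m$ are $\ll\nu$. So
$T_i\LL_\nu$ is congruent to $\LL_{s_i\nu}$ modulo $\D_{\ll\nu}$, and is isomorphic
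to it for $m=1$. By Proposition~\ref{prp_tr} the functor $T_i$ preserves
$\D_{\ll\nu}$ and its right orthogonal. It remains to apply \eqref{recog}.
\end{proof}

\begin{prp}\label{prp_pieri}
For any $P$, tensoring by $U$ or by $U^*$ preserves the classes of
$\nabla$-filtered and of $\Delta$-filtered objects.
\end{prp}

\begin{proof}
First we show that $U\otimes\nabla^B_\nu$ is an iterated extension of the
$\nabla^B_{\nu+e_j}$, and $U^*\otimes\nabla^B_\nu$ of the $\nabla^B_{\nu-e_j}$,
where $1\le j\le N$.

Let $\nu=\nu^+$. By \eqref{dom} these objects are filtered by the
$\LL_{\nu\pm e_j}$. Each weight $\nu\pm e_j$ is obtained from a weakly increasing
one by successive exchanges $(b,b+1)\to(b+1,b)$ of adjacent entries. So
$\LL_{\nu\pm e_j}\cong\nabla^B_{\nu\pm e_j}$ by \eqref{dom} and
Proposition~\ref{prp_br}.

Suppose that the claim holds for $\nu$ and that $\nu_i<\nu_{i+1}$. Then the $i$-th
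entry of every $\nu\pm e_j$ is at most the next one. Applying $T_i$, we obtain the
claim for $s_i\nu$. All weights are reached in this way.

Now let $\lambda$ be regular for $P$. Each $\lambda\pm e_j$ is either regular or has
two equal entries in one block. Applying $\Pi$ and Proposition~\ref{prp_tr}, we see
that $U\otimes\nabla_\lambda$ and $U^*\otimes\nabla_\lambda$ are $\nabla$-filtered.
The statement for $\Delta$ follows, since
$\Hb(U\otimes\Delta_\mu,\nabla_\lambda)=\Hb(\Delta_\mu,U^*\otimes\nabla_\lambda)$, and
likewise for $U^*$.
\end{proof}

\subsection{Polynomial objects}

From now on all $n$ blocks have the same size $k$, called the {\em level}. The
module $E_\lambda$ is polynomial if and only if $\min\lambda\ge0$. In this case we
identify $\lambda$ with the tuple $(\lambda^1,\dots,\lambda^n)$ of partitions with at
most $k$ rows. A weight smaller than a polynomial one is polynomial. So the
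subcategory $\PP\subset\D_P$ generated by the polynomial $E_\lambda$ contains the
corresponding $\Delta_\lambda$ and $\nabla_\lambda$, and only these occur in the
filtrations of its objects. We write $\PP^d$ for its part of degree $d$.

Tensoring by $\det U$ adds $1$ to all entries of a weight and preserves the order.
Hence it sends $\nabla_\lambda$ and $\Delta_\lambda$ to objects of the same kind.

The spaces $U/U_1$ and $U_{n-1}$ carry flags with $n-1$ blocks and inherit the
operator $X$. Let $\varphi^*$ and $\psi^*$, respectively, be the resulting pullback
functors from the category for $n-1$ blocks to $\D_P$.

\begin{prp}\label{prp_pull}
For a polynomial $\lambda=(\lambda^1,\dots,\lambda^{n-1})$ we have
$\varphi^*\nabla_\lambda\cong\nabla_{(\emptyset,\lambda)}$ and
$\psi^*\Delta_\lambda\cong\Delta_{(\lambda,\emptyset)}$.
\end{prp}

\begin{proof}
Inserting a fixed block preserves the order $<$. So $\varphi^*\nabla_\lambda$ is
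congruent to $E_{(\emptyset,\lambda)}$ modulo $\D_{<(\emptyset,\lambda)}$. Let
$\mu<(\emptyset,\lambda)$; then $\mu$ is polynomial. In \eqref{chev} for
$F=\varphi^*\nabla_\lambda$, the group $GL(Q_1)$ acts on the target through tensor
powers of $Q_1^*$. So the complex vanishes unless $\mu=(\emptyset,\mu')$. In that
case it is the complex computing $\Hb(E_{\mu'},\nabla_\lambda)$, which is zero
because $\mu'<\lambda$.

The second statement is proved in the same way. Here $GL(Q_n)$ acts on
$\psi^*\Delta_\lambda^*$ and on $\n^*$ through tensor powers of $Q_n$, so
$\Hb(\psi^*\Delta_\lambda,E_\mu)=0$ for polynomial $\mu$ with $\mu^n\ne\emptyset$.
\end{proof}

\subsection{Cauchy formula}

Take two copies $(U,X)$ and $(U',X')$ of our flagged space with operator. Let $\p$
be the space of flag-preserving maps $Y:U\to U'$. The map $YX-X'Y$ lowers the flag
by one, so it is a $P\times P$-equivariant function on $\n\times\n\times\p$ with
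values in $\n$. Let $\K$ be its Koszul complex, regarded as a complex on
$\n\times\n$. Its part $\K^d$ of degree $d$ in $Y$ has the terms
$S^{d-j}\p^*\otimes\bigwedge^j\n^*$. So $\K^d$ lies in the subcategory generated by
the $E_\lambda\boxtimes E_\mu^*$ with $\lambda,\mu$ polynomial of degree $d$.

\begin{prp}\label{prp_ker}
For $F,F'\in\PP^d$, restriction to $X=X'$, $Y=1$ gives an isomorphism
$$\Hb(F\boxtimes F'^*,\K^d)\cong\Hb(F,F').$$
\end{prp}

\begin{proof}
We can assume that $F=E_\lambda$ and $F'=E_\mu$. The left hand side is the
$P\times P$-equivariant hypercohomology of $\K\otimes(E_\lambda^*\boxtimes E_\mu)$
on $\n\times\n\times\p$. Let $H_s$ be the same hypercohomology on the open set where
the diagonal blocks $Y_{11},\dots,Y_{ss}$ are invertible.

On this open set the first $s$ block rows of the equation $YX=X'Y$ can be solved
for the first $s$ block rows of $X$. Moreover, the subgroup of the first copy of $P$
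that acts trivially on $U/U_s$ is simply transitive on the possible first $s$ block
rows of $Y$. So in computing $H_s$ we may delete these rows of $X$, of $Y$ and of the
equation, together with this subgroup. The spaces $Q_1,\dots,Q_s$ then become
identified with $Q'_1,\dots,Q'_s$. For $s=n$ only $X'$ and the second copy of $P$
remain, so $H_n=\Hb(F,F')$.

Let us compare $H_{s-1}$ and $H_s$, deleting the first $s-1$ block rows in both. The
Chevalley complex for $H_s$ is obtained from that for $H_{s-1}$ by inverting
$\det Y_{ss}$ before taking invariants of the Levi subgroup. Consider the action of
$GL(Q_s)$. The entries of $Y_{ss}$ span $Q_s\otimes Q_s'^*$. All other remaining
generators, even and odd, span trivial modules and copies of $Q_s^*$. Also
$E_\lambda^*$ is a sum of summands of tensor powers of $Q_s^*$. But
$$\CC[Y_{ss}][\det Y_{ss}^{-1}]\,/\,\CC[Y_{ss}]$$
has no polynomial constituents as a $GL(Q_s)$-module, so it contributes no
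invariants. Hence $H_{s-1}\cong H_s$ for all $s$.
\end{proof}

\begin{crl}\label{crl_cauchy}
The complex $\K^d$ is an iterated extension of the objects
$\nabla_\lambda\boxtimes\Delta_\lambda^*$, one for each polynomial $\lambda$ of
degree $d$.
\end{crl}

\begin{proof}
The objects $\nabla_\lambda\boxtimes\Delta_\mu^*$ form a full exceptional collection
in the subcategory above. By the K\"unneth formula the dual collection is
$\Delta_\lambda\boxtimes\nabla_\mu^*$. So the multiplicity space of
$\nabla_\lambda\boxtimes\Delta_\mu^*$ in $\K^d$ is
$\Hb(\Delta_\lambda\boxtimes\nabla_\mu^*,\K^d)=\Hb(\Delta_\lambda,\nabla_\mu)$.
\end{proof}

\subsection{Change of level}

We mark the objects of level $k+1$ by a tilde. Write $\tilde Q_s=Q_s\oplus\CC$ and
$\tilde U=U\oplus\CC^n$. Then $\n\subset\tilde\n$ and $P\times\CC^*\subset\tilde P$,
where $\CC^*$ scales the summand $\CC^n$. Define $\tau:\tilde\PP\to\PP$ as the
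restriction to $\n$ followed by taking $\CC^*$-invariants.

The weights of $\CC^*$ on polynomial objects are non-negative, so $\tau$ commutes
with their tensor products. It also commutes with $\varphi^*$ and $\psi^*$, and
$\tau\tilde U=U$. In the same way we define $\tau\boxtimes\tau$ on complexes on
$\tilde\n\times\tilde\n$, using $\CC^*\times\CC^*$. Then
$(\tau\boxtimes\tau)\tilde\K^d=\K^d$.

Call a polynomial weight $\lambda$ of level $k+1$ {\em old} if all $\lambda^s$ have at
most $k$ rows, and {\em new} otherwise. We have $\tau\tilde E_\lambda=E_\lambda$ for old
$\lambda$, and $\tau\tilde E_\lambda=0$ for new $\lambda$. Raising the level replaces a
block $(b_1,\dots,b_k)$ by $(0,b_1+1,\dots,b_k+1)$, so it does not change the order
among old weights. An old weight has $n$ zero entries and a new one has fewer.
Therefore all new weights are smaller than all old ones.

\begin{prp}\label{prp_level}
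If $\lambda$ is new then $\tau\tilde\nabla_\lambda=\tau\tilde\Delta_\lambda=0$. If
$\lambda$ is old then $\tau\tilde\nabla_\lambda\cong\nabla_\lambda$ and
$\tau\tilde\Delta_\lambda\cong\Delta_\lambda$, and $\tau$ is bijective on
$\Hb(\tilde\Delta_\lambda,\tilde\nabla_\lambda)$.
\end{prp}

\begin{proof}
The first statement holds because every weight smaller than a new one is new.

Let $\lambda$ be old, of degree $d$. The cone of
$\tau\tilde\Delta_\lambda\to\tau\tilde\nabla_\lambda$ lies in $\D_{<\lambda}$, and both
objects are congruent to $E_\lambda$ modulo $\D_{<\lambda}$. In particular this
morphism is non-zero. It remains to check orthogonality, which we do by descending
induction on $\lambda$.

Applying $\tau\boxtimes\tau$ to Corollary~\ref{crl_cauchy}, we see that $\K^d$ is an
iterated extension of the objects
$\tau\tilde\nabla_\mu\boxtimes(\tau\tilde\Delta_\mu)^*$, one for each old $\mu$. Let
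$F\in\D_{<\lambda}$. The functor $\Hb(F\boxtimes\nabla_\lambda^*,-)$ sends $\K^d$ to
$\Hb(F,\nabla_\lambda)=0$, by Proposition~\ref{prp_ker}. It sends the piece indexed by
$\mu$ to
$$\Hb(F,\tau\tilde\nabla_\mu)\otimes\Hb(\tau\tilde\Delta_\mu,\nabla_\lambda).$$
The second factor vanishes for $\mu>\lambda$ by induction. It vanishes for
$\mu<\lambda$ because then $\tau\tilde\Delta_\mu\in\D_{<\lambda}$. For $\mu=\lambda$ it
equals $\CC$. Hence $\Hb(F,\tau\tilde\nabla_\lambda)=0$. The same argument with the
functor $\Hb(\Delta_\lambda\boxtimes F^*,-)$ gives
$\Hb(\tau\tilde\Delta_\lambda,F)=0$.
\end{proof}

\section{Commuting matrices}

We keep $n$ blocks of size $k$, so $N=kn$. Put $\g=\End U$.

\begin{dfn}
Let $C_{n,k}\subset\g\times\g$ be the set of commuting pairs $(X,Y)$ for which there
is a flag $0=U_0\subset\dots\subset U_n=U$ with $\dim U_s=ks$ and
$XU_s+YU_s\subset U_{s-1}$ for all $s$.
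\end{dfn}

This set is the image of a closed subset under the proper map
$$\pi:G\times_P(\n\times\n)\to\g\times\g.$$
We give it the reduced structure. For $k=1$ it is the variety of all commuting
nilpotent pairs, whose irreducibility is due to Baranovsky \cite{Ba}.

Write $\n=\n_1\oplus\n^{(2)}$, where $\n_1=\bigoplus_s\Hom(Q_{s+1},Q_s)$ and
$\n^{(2)}$ consists of the operators lowering the flag by two. Let $K$ be the Koszul
complex of the function $[Y,X]:\n\times\n\to\n^{(2)}$. Put
$\delta=\det Q_n\otimes\det Q_1^*$ and
$$\E(m)=R\Ind_P^G(K\otimes\delta^m),\qquad \E=\E(0).$$
These are the direct images under $\pi$ of the corresponding complexes of bundles.
So their cohomology modules are finitely generated over $\CC[\g\times\g]$ and
supported on $C_{n,k}$. The scalar matrices act on them trivially. Hence every
irreducible $G$-module occurring in them occurs in $\End(U^{\otimes j})$ for some $j$.

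\subsection{Vanishing}

\begin{prp}\label{prp_van}
For $m\ge0$ the complex $\E(m)$ has cohomology only in degree zero. For every
finite-dimensional $G$-module $M$ we have
\begin{equation}\label{euler}
\dim(\E\otimes M)^G=\dim(\CC[\n_1]\otimes M)^L.
\end{equation}
\end{prp}

\begin{proof}
An element $Y\in\n$ is the same as a flag-preserving map $U/U_1\to U_{n-1}$. The
maps between these two spaces that lower the flag form $\n^{(2)}$. So the part $K^d$
of $K$ of degree $d$ in $Y$, as a complex on $\n\ni X$, is the pullback under
$(\varphi,\psi)$ of the complex $\K^d$ for $n-1$ blocks. Also
$\delta=\det(U/U_1)\otimes\det U_{n-1}^*$.

By Corollary~\ref{crl_cauchy} and Proposition~\ref{prp_pull}, the complex
$K^d\otimes\delta^m$ is therefore an iterated extension of objects
$\nabla_{(\emptyset,\lambda)}\otimes\Delta_{(\lambda,\emptyset)}^*$ with $\lambda$
polynomial. The contribution of such an object to
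$(\E(m)\otimes\End(U^{\otimes j}))^G$ is
$$\Hb\bigl(U^{\otimes j}\otimes\Delta_{(\lambda,\emptyset)},\
U^{\otimes j}\otimes\nabla_{(\emptyset,\lambda)}\bigr).$$
By Proposition~\ref{prp_pieri} it is concentrated in degree zero. This proves the
first statement.

So the left hand side of \eqref{euler} is the Euler characteristic of the
finite-dimensional complex
$$\bigl(M\otimes S\n^*\otimes\textstyle\bigwedge\n^*\otimes S\n^*\otimes
\bigwedge\n^{(2)*}\bigr)^L.$$
In this Euler characteristic the factors $S\n^*$ and $\bigwedge\n^*$ cancel, and the
last two factors leave $S\n_1^*$.
\end{proof}

From now on we regard $\E$ as a commutative $\CC[\g\times\g]$-algebra.

\subsection{Generators}

\begin{prp}\label{prp_gen}
The space $(\E\otimes\End(U^{\otimes j}))^G$ is spanned by the elements
\begin{equation}\label{gens}
\sigma\cdot\bigl(X^{b_1}Y^{c_1}\otimes\dots\otimes X^{b_j}Y^{c_j}\bigr),\qquad
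\sigma\in\Sigma_j,\quad b_i+c_i<n.
\end{equation}
In particular, the map $\CC[\g\times\g]\to\E$ is surjective.
\end{prp}

\begin{proof}
Fix $j$. First let $k\ge jn$. There are $j!\binom{n+1}{2}^j$ elements \eqref{gens}.
The $A$-module $(A/\m^n)^{\oplus j}$, enlarged by a suitable number of trivial
summands, defines a commuting pair in $\n\times\n$. Evaluate \eqref{gens} at this
pair and apply the result to the tensor product of the $j$ generators. We see that
these elements are linearly independent.

On the other hand, by the first fundamental theorem of invariant theory the space
$(\CC[\n_1]\otimes\End(U^{\otimes j}))^L$ is spanned by permutations composed with
tensor products of paths $Q_{s'}\to Q_s$, $s\le s'$. No traces occur, since the
quiver $Q_n\to\dots\to Q_1$ has no cycles. There are $\binom{n+1}{2}$ paths. So by
\eqref{euler} the elements \eqref{gens} form a basis.

Now we descend from level $k+1$ to level $k$. For an equivariant complex $F$ on
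$\tilde\n\times\tilde\n$, let $\Tr F$ be the $\tilde P$-equivariant hypercohomology of
its restriction to the diagonal, and similarly at level $k$. Restriction to $\n$
followed by projection to the $\CC^*\times\CC^*$-invariants gives a natural map
\begin{equation}\label{res}
\Tr F\to\Tr\,(\tau\boxtimes\tau)F.
\end{equation}
For $F=\tilde\nabla_\lambda\boxtimes\tilde\Delta_\mu^*$ with $\lambda,\mu$ polynomial,
this is the map
$\Hb(\tilde\Delta_\mu,\tilde\nabla_\lambda)\to
\Hb(\tau\tilde\Delta_\mu,\tau\tilde\nabla_\lambda)$. By Proposition~\ref{prp_level}
both sides are concentrated in degree zero and the map is onto. By the snake lemma
the same holds for any iterated extension of such objects.

By Corollary~\ref{crl_cauchy} and Propositions~\ref{prp_pull} and~\ref{prp_pieri},
the complex
$$F=(\tilde U^{\otimes j}\boxtimes\tilde U^{*\otimes j})\otimes
(\varphi\times\psi)^*\tilde\K^d$$
is such an extension. For this $F$, summed over $d$, the map \eqref{res} is
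$$(\tilde\E\otimes\End(\tilde U^{\otimes j}))^{\tilde G}\to
(\E\otimes\End(U^{\otimes j}))^G.$$
It restricts a covariant to $\n\times\n$ and takes its block in
$\End(U^{\otimes j})$. So it sends each element \eqref{gens} to the element with the
same name. Since it is onto, the statement descends to level $k$.
\end{proof}

\subsection{Reducedness}

For $f\in x\CC[x]$ introduce the $A$-module $U_f=A/(x^n,\,y-f(x))$.

\begin{theorem}\label{thm_cm}
We have $\E=\CC[C_{n,k}]$. The variety $C_{n,k}$ is irreducible and
Cohen--Macaulay, of dimension $k^2(n^2-1)$. The pairs $(X,Y)$ for which
$U\cong U_{f_1}\oplus\dots\oplus U_{f_k}$ for some $f_1,\dots,f_k$ are dense in it.
\end{theorem}

\begin{proof}
{\em Step 1.} The canonical bundle of $G\times_P(\n\times\n)$ is $\det\n^*$, and
$K^*\cong K\otimes\det\n^{(2)}[-\dim\n^{(2)}]$. Note that $\det\n_1^*=\delta^k$. So by
Grothendieck duality for $\pi$, the Serre dual of $\E$ on $\g\times\g$ is $\E(k)[D]$,
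where
$$D=3\dim\n-\dim\n^{(2)}=k^2(n^2-1)=N^2-k^2.$$
By Proposition~\ref{prp_van} both $\E$ and $\E(k)$ are modules. Hence $\E$ is
Cohen--Macaulay, and all its associated primes have dimension $D$.

{\em Step 2.} On $C_{n,k}$ we have $X^n=0$ and $\dim\ker X\ge k$. Let $C^\circ$ be the
open subset where $\dim\ker X=k$. Here $X$ lies in the orbit $\oo$ of Jordan type
$(n^k)$, and the flag must be $U_s=\ker X^s$. So over the open set $\dim\ker X\le k$
the map $\pi$ is a closed embedding.

For $X\in\oo\cap\n$ the module $U$ is free of rank $k$ over $\CC[x]/(x^n)$. The
elements of $\n$ commuting with $X$ are the $k\times k$ matrices $xZ(x)$ over this
ring. They form a space of dimension $k^2(n-1)=\dim\n-\dim\n^{(2)}$. So
${\rm ad}\,X:\n\to\n^{(2)}$ is onto. Thus $C^\circ$ is a vector bundle over $\oo$, and
over our open set $\E$ is its structure sheaf. If $Z(0)$ has distinct eigenvalues,
then $Z$ can be diagonalized over $\CC[[x]]$. This gives a dense set of direct sums
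$U_{f_1}\oplus\dots\oplus U_{f_k}$ in $C^\circ$.

{\em Step 3.} Let us show that $\dim(C_{n,k}\setminus C^\circ)<N^2-k^2$. Fix a
nilpotent $X$ with $l>k$ Jordan blocks, and let $\mathfrak z$ be its centralizer. The
orbit of $X$ has dimension $N^2-\dim\mathfrak z$. So it is enough to show that the set
of $Y$ with $(X,Y)\in C_{n,k}$ has codimension greater than $k^2$ in $\mathfrak z$.

An element $Y\in\mathfrak z$ induces operators $Y'$ on $U/XU$ and $Y''$ on $\ker X$. In
the bases given by the Jordan blocks, they lie in two opposite parabolic subalgebras
of $\gl_l$ and have the same Levi component $Y_0$. All such pairs $(Y',Y'')$ occur,
and they form a vector space of dimension $l^2$.

Suppose that $(X,Y)\in C_{n,k}$. Then $Y'$ and $Y''$ are nilpotent. The cokernel of
$Y'$ maps onto $U/U_{n-1}$, and the kernel of $Y''$ contains $U_1$. So both have at
least $k$ Jordan blocks. Since $l>k$, their orbits $\oo',\oo''\subset\gl_l$ have
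dimension less than $l^2-k^2$.

Let $\oo_0$ be the orbit of $Y_0$ under the Levi subgroup. By
\cite[Proposition~1.2]{L}, the elements of $\oo'$ that lie in a given parabolic
subalgebra and have Levi component $Y_0$ form a set of dimension at most
$\frac12(\dim\oo'-\dim\oo_0)$. The same holds for $\oo''$. So for each of the
finitely many triples $(\oo_0,\oo',\oo'')$, the pairs $(Y',Y'')$ form a set of
dimension at most
$$\dim\oo_0+\tfrac12(\dim\oo'-\dim\oo_0)+\tfrac12(\dim\oo''-\dim\oo_0)<l^2-k^2,$$
as required.

{\em Step 4.} By Steps 1 and 3, no associated prime of $\E$ is supported outside
$C^\circ$. So $\E$ embeds into $\CC[C^\circ]$. By Proposition~\ref{prp_gen} it is the
coordinate ring of the closure of $C^\circ$. Every point of $C_{n,k}$ defines a
character of $\E$, so this closure is all of $C_{n,k}$.
\end{proof}

\section{Two-dimensional Weyl modules}

\subsection{Weyl modules as covariants}

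Let $\xi=n\omega_p$. Write $V=V'\oplus V''$, where $V'$ is spanned by $v_1,\dots,v_p$
and $V''$ by the other basis vectors. Put
$$\Lambda=\bigwedge\nolimits^{pN}(V\otimes U)\otimes(\det U)^{-p},\qquad
M_{n,k}=\bigl(\CC[C_{n,k}]\otimes\Lambda\bigr)^G.$$
So $M_{n,k}$ is the space of equivariant maps $C_{n,k}\to\Lambda$. It is an
$\a$-module: at a point $(X,Y)$ the element $g\otimes a$ acts on the exterior power
through the operator $g\otimes a(X,Y)$ on $V\otimes U$. Let $w\in M_{n,k}$ be a
non-zero constant map to the invariant line
$\bigwedge^{pN}(V'\otimes U)\otimes(\det U)^{-p}$.

\begin{prp}\label{prp_cyc}
The module $M_{n,k}$ is generated by $w$.
\end{prp}

\begin{proof}
We have
$\Lambda\cong\bigoplus_j\bigwedge^j(V'^*\otimes U^*)\otimes\bigwedge^j(V''\otimes U)$.
The $j$-th summand is the image of the $G$-equivariant map
$$\Hom(V',V'')^{\otimes j}\otimes\End(U^{\otimes j})\to\Lambda,\qquad
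\textstyle\bigotimes_i g_i\otimes\bigotimes_i Z_i\mapsto
(g_1\otimes Z_1)\cdots(g_j\otimes Z_j)w.$$
Under this map, a permutation acting on the second factor can be transferred to the
first one at the cost of a sign. So by Proposition~\ref{prp_gen} and
Theorem~\ref{thm_cm} the module $M_{n,k}$ is spanned by the vectors
$(g_1\otimes a_1)\cdots(g_j\otimes a_j)w$ with $a_i\in A$.
\end{proof}

Let $w_f$ be a generator of the line $\bigwedge^{pn}(V'\otimes U_f)$, and let $M_f$ be
the $\a$-submodule of $\bigwedge^{pn}(V\otimes U_f)$ generated by $w_f$.

\begin{prp}\label{prp_curve}
For every $f\in x\CC[x]$ the module $M_f$ is a quotient of $\gr V_\xi$.
\end{prp}

\begin{proof}
Let $U_\circ=t^{-n}\CC[t]/\CC[t]$. Then $V_\xi\subset\bigwedge^{pn}(V\otimes U_\circ)$,
and $v_\xi$ spans the line $\bigwedge^{pn}(V'\otimes U_\circ)$. Let
$u\in\U(\a)$ be homogeneous of degree $d$ in $y$ and annihilate the cyclic vector of
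$\gr V_\xi$. Then $u$ is the leading term of an element $\hat u\in\U(\hat\a)$ of
degree $d$ with $\hat uv_\xi=0$.

Choose $h\in t\CC[t]$ with $th'(t)=f(t)$. For $\ve\ne0$, multiplication by
$\exp(h/\ve)$ is a unipotent operator on $U_\circ$, so it fixes $v_\xi$. Conjugating
by it, we see that $\hat u$ also annihilates $v_\xi$ for the action
$$\hat x\mapsto t,\qquad \hat y\mapsto t\partial_t+f(t)/\ve.$$
Multiply by $\ve^d$ and let $\ve\to0$. We obtain $uv_\xi=0$ for the action
$x\mapsto t$, $y\mapsto f(t)$. In other words, $uw_f=0$.
\end{proof}

The following statement contains Theorem~\ref{thm_main}.

\begin{theorem}\label{thm_cov}
For $\xi=n\omega_p$ we have
$\gr(V_\xi^{[k]})\cong(\gr V_\xi)^{[k]}\cong M_{n,k}$.
\end{theorem}

\begin{proof}
Let $u\in\U(\a)$ annihilate the cyclic vector of $(\gr V_\xi)^{[k]}$. By
Proposition~\ref{prp_curve} it annihilates every vector
$w_{f_1}\otimes\dots\otimes w_{f_k}$. At a point of $C_{n,k}$ where
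$U\cong\bigoplus_iU_{f_i}$ we have
$\bigwedge(V\otimes U)\cong\bigotimes_i\bigwedge(V\otimes U_{f_i})$, and the value of
$w$ is proportional to this vector. So $uw$ vanishes at all such points. They are
dense by Theorem~\ref{thm_cm}, hence $uw=0$. Together with (B) and
Proposition~\ref{prp_cyc}, this gives surjections
\begin{equation}\label{chain}
\gr(V_\xi^{[k]})\to(\gr V_\xi)^{[k]}\to M_{n,k}.
\end{equation}

By \eqref{euler} and Theorem~\ref{thm_cm}, the module $M_{n,k}$ has the same dimension
as $\hat M=(\CC[\n_1]\otimes\Lambda)^L$. A point $X\in\n_1$ makes $U$ into an
$\hat A$-module, in which $\hat x$ acts as $X$ and $\hat y$ acts on $Q_s$ as $-s$. So
$\hat M$ is an $\hat\a$-module, and it contains the constant map $w$. Evaluate at a
point where $U\cong U_\circ^{\oplus k}$. This is a map of $\hat\a$-modules that sends
$w$ to a non-zero multiple of $v_\xi^{\otimes k}$, so its image contains
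$V_\xi^{[k]}$. Hence $\dim M_{n,k}\ge\dim V_\xi^{[k]}$, and both maps in
\eqref{chain} are isomorphisms.
\end{proof}

\subsection{Relation to Schubert varieties}

By \cite[Proposition~3.3]{FKL}, the algebra $V_\xi^{[*]}$ is the homogeneous
coordinate ring of a Schubert variety ${\rm Sh}_\xi$ in a Grassmannian. The algebra
$(\gr V_\xi)^{[*]}$ is the homogeneous coordinate ring of the closure of the orbit of
the cyclic line (\cite[Proposition~1.5]{FKL}), so it is a domain.

\begin{crl}
Let $\xi=n\omega_p$. There is a flat graded $\CC[\ve]$-algebra, generated in degree
one, whose fiber is $V_\xi^{[*]}$ for $\ve\ne0$ and $(\gr V_\xi)^{[*]}$ for $\ve=0$.
In particular, the variety $\Proj W^2(n\omega_1)^{[*]}$ is a flat degeneration of
${\rm Sh}_{n\omega_1}$.
\end{crl}

\begin{proof}
Let $\mathcal V_k$ be the Rees module of the filtered space $V_\xi^{[k]}$. It is a free
$\CC[\ve]$-module and embeds into $\mathcal V_1^{\otimes k}$, where the tensor product
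is over $\CC[\ve]$. Theorem~\ref{thm_main} says that this embedding stays injective
modulo $\ve$. Since it is homogeneous, it splits. So
$\bigoplus_k\Hom_{\CC[\ve]}(\mathcal V_k,\CC[\ve])$ is a flat quotient of the symmetric
algebra of the dual of $\mathcal V_1$, and it has the stated fibers.
\end{proof}

\subsection{Module structure}

Let $b(i)=\lceil i/k\rceil$ be the number of the block containing $i$. Introduce the
series in $t_1,t_2$
$$H=\sum_{\sigma\in\Sigma_N}\sigma\left(
\frac{(z_1\cdots z_N)^p\prod_{b(j)-b(i)\ge2}(1-t_1t_2z_i/z_j)}
{\prod_{i<j}(1-z_j/z_i)\ \prod_{b(i)<b(j)}(1-t_1z_i/z_j)(1-t_2z_i/z_j)}\right).$$
Its coefficients are linear combinations of irreducible characters of $GL_N$.

\begin{crl}\label{crl_char}
The bigraded multiplicity of $\Sc_\mu V$ in $(\gr V_{n\omega_p})^{[k]}$ is the
coefficient of the Schur function $s_{\mu^t}(z_1,\dots,z_N)$ in $H$. For $p=1$ this
gives the bigraded character of $W^2(n\omega_1)^{[k]}$.
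\end{crl}

\begin{proof}
We have $\Lambda=\bigoplus_\mu\Sc_\mu V\otimes\Sc_{\mu^t}U\otimes(\det U)^{-p}$. So by
Theorem~\ref{thm_cov} the multiplicity in question is that of $\Sc_{\mu^t}U^*$ in
$\E\otimes(\det U^*)^p$. By Proposition~\ref{prp_van} the character of this module is
the Euler characteristic of $K\otimes(\det U^*)^p$ on $G/B$. If $z_1,\dots,z_N$ are
the weights of $U^*$, then Weyl's formula for this Euler characteristic is $H$.
\end{proof}

\begin{remark}
The series $H$ is a Catalanimal of the kind studied in \cite{BHMPS2}. The main
theorem of that paper rewrites its polynomial part as a sum of LLT polynomials over
systems of $k$ nested lattice paths. For $k=p=1$ this is the shuffle formula for
diagonal coinvariants.
\end{remark}

\subsection{Dimension formula}

The dimension of $V_{n\omega_1}^{[k]}$ is the right hand side of \eqref{dimf}, by
\cite[Theorem~3.14]{FKL}. So Theorem~\ref{thm_main} has the following consequence.

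\begin{crl}\label{crl_dim}
Formula \eqref{dimf} holds for all $r$, $n$, $k$. In particular, for $r=2$ we have
$$\dim W^2(n\omega_1)^{[k]}=\prod_{1\le i\le j\le n}\frac{i+j+2k}{i+j}.$$ \qed
\end{crl}

\begin{remark}
Corollary~3.15 of \cite{FKL} is printed as the inequality $\ge$ in \eqref{dimf}.
However, the surjection (B), from which it is deduced there, gives the inequality
$\le$.
\end{remark}

Let $I\subset A^{\otimes N}=\CC[x_1,y_1,\dots,x_N,y_N]$ be the ideal generated by the
invariants without constant term of the Young subgroup $\Sigma_n^k\subset\Sigma_N$.
Introduce the ring
$$R_{n,k}=A^{\otimes N}\Big/\bigcap_{\sigma\in\Sigma_N}\sigma(I).$$
For $k=1$ this is the ring of diagonal coinvariants.

\begin{crl}
We have $W^2(n\omega_1)^{[k]}\cong(V^{\otimes N}\otimes R_{n,k})^{\Sigma_N}$. The
dimension of $R_{n,k}$ is given by \eqref{coinv}. As a representation of $\Sigma_N$,
this ring is the higher parking function representation of
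\cite[Definition~3.9]{FKL}:
$$R_{n,k}\cong\bigoplus\Ind\bigl(\pi_{\lambda^1/\lambda^0}\boxtimes\dots\boxtimes
\pi_{\lambda^n/\lambda^{n-1}}\bigr).$$
Here the $\pi_{\lambda/\mu}$ are the skew Specht modules, and the sum is over the
chains of partitions $\emptyset=\lambda^0\subset\dots\subset\lambda^n=(k^n)$ with
$\lambda^s\supset(k^s)$ for all $s$.
\end{crl}

\begin{proof}
By \cite{FL2} we have $W^2(n\omega_1)\cong(V^{\otimes n}\otimes R_{n,1})^{\Sigma_n}$.
Hence
$$W^2(n\omega_1)^{\otimes k}\cong
\bigl(V^{\otimes N}\otimes\Ind_{\Sigma_n^k}^{\Sigma_N}(A^{\otimes N}/I)\bigr)^{\Sigma_N}.$$
The $\a$-module $(V^{\otimes N}\otimes A^{\otimes N})^{\Sigma_N}$ is generated by
$v_1^{\otimes N}$, so its image in this tensor power is $W^2(n\omega_1)^{[k]}$. The
natural map from $A^{\otimes N}$ to the induced module has kernel
$\bigcap_\sigma\sigma(I)$. This proves the first statement.

For $r\ge N$, Schur--Weyl duality recovers $R_{n,k}$ from this $\gl_r$-module. By
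Theorem~\ref{thm_main} the latter is $V_{n\omega_1}^{[k]}$, whose decomposition is
given in \cite[Proposition~3.11]{FKL}. This proves the last statement.

Finally, $\dim(V^{\otimes N}\otimes R_{n,k})^{\Sigma_N}$ is a polynomial in $r$ with
leading term $r^N\dim R_{n,k}/N!$. As $r\to\infty$, the $j$-th factor of
\eqref{dimf} is asymptotic to
$$r^k\,j^{\,k-j+1}(k+j)^{j-1}\frac{(j-1)!}{(k+j-1)!}
=r^k\,\frac{j^{\,k-j}(j+k)^j}{(j+1)\cdots(j+k)}.$$
Comparing the leading terms, we obtain \eqref{coinv}.
\end{proof}

\begin{example}
For $n=k=2$ formula \eqref{coinv} gives $16$. A direct computation shows that the
graded components of $R_{2,2}$ have dimensions $1$, $6$ and $9$.
\end{example}

\begin{thebibliography}{BHMPS2}

\bibitem[ACR]{ACR} P.~Achar, N.~Cooney, S.~Riche, {\em The parabolic exotic
t-structure}, \'Epijournal G\'eom. Alg\'ebrique {\bf 2} (2018), Art.~8.

\bibitem[AR]{AR} P.~Achar, S.~Riche, {\em Reductive groups, the loop Grassmannian,
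and the Springer resolution}, Invent. Math. {\bf 214} (2018), 289--436.

\bibitem[Ba]{Ba} V.~Baranovsky, {\em The variety of pairs of commuting nilpotent
matrices is irreducible}, Transform. Groups {\bf 6} (2001), 3--8.

\bibitem[Be]{Be} R.~Bezrukavnikov, {\em Cohomology of tilting modules over quantum
groups and t-structures on derived categories of coherent sheaves}, Invent. Math.
{\bf 166} (2006), 327--357.

\bibitem[BR]{BR} R.~Bezrukavnikov, S.~Riche, {\em Affine braid group actions on
derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er.
{\bf 45} (2012), 535--599.

\bibitem[BHMPS1]{BHMPS1} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun, G.~Seelinger,
{\em A shuffle theorem for paths under any line}, Forum Math. Pi {\bf 11} (2023), e5.

\bibitem[BHMPS2]{BHMPS2} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun, G.~Seelinger,
{\em Dens, nests and the Loehr--Warrington conjecture}, arXiv:2112.07070.

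\bibitem[CL]{CL} V.~Chari, S.~Loktev, {\em Weyl, Demazure and fusion modules for the
current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. {\bf 207} (2006), 928--960.

\bibitem[CP]{CP} V.~Chari, A.~Pressley, {\em Weyl modules for classical and quantum
affine algebras}, Represent. Theory {\bf 5} (2001), 191--223.

\bibitem[FKL]{FKL} B.~Feigin, A.~N.~Kirillov, S.~Loktev, {\em Combinatorics and
geometry of higher level Weyl modules}, arXiv:math/0503315.

\bibitem[FL2]{FL2} B.~Feigin, S.~Loktev, {\em Multi-dimensional Weyl modules and
symmetric functions}, Comm. Math. Phys. {\bf 251} (2004), 427--445.

\bibitem[FL3]{FL3} B.~Feigin, S.~Loktev, {\em Deformation of Weyl modules and
generalized parking functions}, arXiv:math/0312158.

\bibitem[FKM]{FKM} E.~Feigin, A.~Khoroshkin, I.~Makedonskyi, {\em Cauchy identities
for staircase matrices}, arXiv:2411.03117.

\bibitem[FMO]{FMO} E.~Feigin, I.~Makedonskyi, D.~Orr, {\em Nonsymmetric $q$-Cauchy
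identity and representations of the Iwahori algebra}, arXiv:2303.00241.

\bibitem[FoL]{FoL} G.~Fourier, P.~Littelmann, {\em Weyl modules, Demazure modules,
KR-modules, crystals, fusion products and limit constructions}, Adv. Math.
{\bf 211} (2007), 566--593.

\bibitem[G]{G} V.~Ginzburg, {\em Isospectral commuting variety, the Harish-Chandra
$\mathcal D$-module, and principal nilpotent pairs}, Duke Math. J. {\bf 161} (2012),
2023--2111.

\bibitem[H]{H} M.~Haiman, {\em Vanishing theorems and character formulas for the
Hilbert scheme of points in the plane}, Invent. Math. {\bf 149} (2002), 371--407.

\bibitem[L]{L} G.~Lusztig, {\em Intersection cohomology complexes on a reductive
group}, Invent. Math. {\bf 75} (1984), 205--272.

\bibitem[N]{N} A.~Negu\c{t}, {\em Moduli of flags of sheaves and their K-theory},
Algebr. Geom. {\bf 2} (2015), 19--43.

\bibitem[Pr]{Pr} O.~Propp, {\em Cohomological boundedness of twisted coherent
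Springer sheaves}, arXiv:2602.17927.

\bibitem[SY]{SY} J.~Sempliner, X.~Yang, {\em On the normality of the commuting
scheme}, arXiv:2609.27360.

\end{thebibliography}

\end{document}
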